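# The height pairing and positivity of Néron–Tate classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the sign of the Beilinson–Bloch height pairing on abelian varieties over number fields. We encode the Néron–Tate heights of a cycle in a real homology class and recover the height pairing from the classes of large powers of an effective cycle. For abelian varieties without factors of type IV, this reduces the non-strict form of Beilinson's index conjecture for cycles of Beauville degree one, in all codimensions, to the weak positivity of Néron–Tate classes. We prove weak positivity for cycles of dimension at most two in powers of any elliptic curve. The general case, and with it the index conjecture, remains unproved.

## 1. Introduction

Holmstrom and Scholbach introduced Arakelov motivic cohomology [HS] in order to describe special $L$-values as determinants of a pairing, which is conjectured to be perfect [Sc2]. At the centre of the critical strip, this pairing generalizes the height pairing of algebraic cycles [Sc1]. For divisors, non-degeneracy comes from a sign: the Néron–Tate height is positive definite. Beilinson [Be] and Gillet–Soulé [GS2] predicted a sign in every codimension. If $A$ is smooth projective of dimension $g$, $L$ is ample, and $\gamma$ is a homologically trivial cycle of codimension $p\le (g+1)/2$, the non-strict form of their prediction is

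$$L^{g+2-2p}\gamma=0\quad\Longrightarrow\quad(-1)^p\langle L^{g+1-2p}\gamma,\gamma\rangle\ge 0.\tag{1.1}$$

The case $p=1$ is the arithmetic Hodge index theorem of Faltings, Hriljac and Moriwaki [Mo], extended to adelic metrics by Yuan and Zhang [YZ]. Künnemann constructed the pairing unconditionally for abelian varieties [Kü]. Over function fields of characteristic zero, Zhang deduced positivity in codimension two from Hodge theory [Zh2]. Over number fields, Gao and Zhang proved generic positivity for Ceresa and Gross–Schoen cycles [GZ], and Gu studied heights of generalized Ceresa cycles [Gu].

A basic difficulty is that a non-zero homologically trivial cycle is never effective. The idea of this paper is to add a large complete intersection to $\gamma$ and then take a $k$-th power. The auxiliary cycle enters the resulting heights $k$ times, whereas the self-pairing of $\gamma$ enters $k(k-1)$ times.

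Here is an outline. Let $A$ be an abelian variety over $\overline{\mathbb Q}\subset\mathbb C$. To an $e$-dimensional cycle $W$ on a power $X$ of $A$ we attach its *Néron–Tate class*

$$\eta_W:H^{2e+2}(X,\mathbb R)\to\mathbb R$$

(Definition and Lemma 3.1). Its values on products of divisor classes are the canonical heights of $W$. Consider the following property of $A$.

> **(W)** For every effective $e$-cycle $W$ on a power of $A$ and all holomorphic $1$-forms $\theta_0,\dots,\theta_e$,
> $$\eta_W(i\theta_0\bar\theta_0\cdots i\theta_e\bar\theta_e)\ge0 .$$

**Theorem A** (4.3). *Suppose that $A$ has no factor of Albert type IV and satisfies* (W). *Then* (1.1) *holds, for all $p$, for cycles of Beauville degree one on $A$.*

By the conjectures of Beauville and Beilinson–Bloch, every homologically trivial cycle over $\overline{\mathbb Q}$ should have Beauville degree one. Theorem A rests on an unconditional formula (Theorem 4.1).

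For powers of an elliptic curve without complex multiplication, (W) says that certain determinants of Hermitian matrices of divisor classes have non-negative height (Lemma 5.1). This is an arithmetic relative of Griffiths' positivity problem for top Chern forms [Gr].

**Theorem B** (5.2). *If $A$ is an elliptic curve, the inequality in* (W) *holds for $e\le2$.*

As further evidence we prove the pointwise inequality behind the function field analogue of (W), for all $A$ and $e$ (Proposition 5.3).

These results fall short of a proof of (1.1). Theorem A uses (W) for unbounded $e$, so Theorem B does not supply its hypothesis, and we obtain no new unconditional case of Beilinson's conjecture.

## 2. Preliminaries

Varieties are defined over $\overline{\mathbb Q}\subset \mathbb C$. Cycles, Chow groups and Betti cohomology have real coefficients, and linear forms on cohomology are extended $\mathbb C$-linearly. We fix an abelian variety $A$ of dimension $g$ with a symmetric ample class $L$. The letter $X$ denotes a power of $A$. The Weil operator $C$ acts on $H^{a,b}$ by $i^{a-b}$.

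### 2.1. Lefschetz classes

Let $S$ be the centralizer of $\operatorname{End}(A)$ in the symplectic group of $H^1(A)$. It is a reductive real algebraic group containing the Hodge group. By [Mi, Theorem 3.2], $D(X):=H^*(X)^S$ is the subalgebra generated by divisor classes. Its elements are called *Lefschetz classes*. We write

$$\operatorname{pr}:H^*(X)\to D(X)$$

for the $S$-equivariant projection.

By O'Sullivan's theorem [OS], the subalgebra of $\mathrm{CH}^*(X)$ generated by symmetric divisors maps isomorphically onto $D(X)$. The inverse $u\mapsto\tilde u$ commutes with pullback and pushforward along homomorphisms between powers of $A$. Thus an $S$-equivariant operator $t$ of even degree on $H^*(A)$ lifts to an operator $\tilde t$ on Chow groups, compatibly with composition.

For $0\le d<g$, the $d$-cycles of *Beauville degree one* [Bv] form the space

$$V_d:=\{\gamma\in \mathrm{CH}_d(A): [n]_*\gamma=n^{2d+1}\gamma\text{ for all }n\}.$$

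They are homologically trivial. Equivalently, $V_d$ is the image of the lifted Künneth projector onto $H^{2g-2d-1}(A)$.

**Lemma 2.1.** *For $\gamma\in V_d$ and $N\gg0$, the class $\gamma+NL^{g-d}$ is represented by an effective cycle.*

*Proof.* Every $d$-dimensional subvariety is a component of a complete intersection of divisors in multiples of $L$. Apply this to the components with negative coefficient in a representative of $\gamma$. ∎

### 2.2. Heights

All heights are normalized to be independent of the field of definition. For symmetric divisor classes $M_0,\dots,M_e$ and an $e$-cycle $W$ on $X$, let $\hat h(M_0,\dots,M_e\mid W)$ be the height for the canonical adelic metrics [Zh1]. It is multilinear, compatible with homomorphisms, and invariant under translation by torsion points. It is non-negative if the $M_j$ are nef and $W$ is effective.

We recall Beilinson's pairing [Be], which is available for all abelian varieties by [Kü]. A homologically trivial class $c\in \mathrm{CH}^{d+1}(A)$ is lifted to an arithmetic class $\hat c$ on a regular model, with zero curvature and numerically trivial on the fibres. The associated height $h_{\hat c}$ of [BGS] then factors through $\mathrm{CH}_d(A)$. One puts $\langle c,\gamma\rangle=h_{\hat c}(\gamma)$ for homologically trivial $\gamma$. A correspondence and its transpose are adjoint for this pairing.

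We need a version of Weil's height machine for cycles. Statements of this kind go back to Gubler [Gub] and Bost–Gillet–Soulé [BGS]. Call a function $\phi$ on $e$-dimensional subvarieties of $X$ *negligible* if $|\phi(W)|=O(\deg W)$ for all $W$ not contained in some fixed proper closed subset.

Let $c\in \mathrm{CH}^{e+1}(X)$. Choose an alteration $f:X'\to X$, a regular projective model $\mathcal X'$ of $X'$ over a number ring, and an arithmetic class $\hat c$ on $\mathcal X'$ lifting $f^*c$. If $W$ meets the locus over which $f$ is finite étale, let $W'$ be the closure of its preimage over that locus, and put

$$h_c(W):=h_{\hat c}(W')/\deg f .$$

**Lemma 2.2.**

(i) *Up to a negligible function, $h_c$ depends only on $c$.*

(ii) *Let $Y$ be a fixed $d$-cycle on $A$ and let $M_0,\dots,M_{d+e}$ be symmetric divisor classes on $A\times X$. Put $c=\operatorname{pr}_{2*}(M_0\cdots M_{d+e}\cdot(Y\times X))$. Then*
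$$W\mapsto\hat h(M_0,\dots,M_{d+e}\mid Y\times W)-h_c(W)$$
*is negligible.*

*Proof.* (i) By de Jong's theorem [dJ, 8.2], two choices of $\mathcal X'$ are dominated by a strictly semistable one. On it, the two lifts differ by the class of a smooth form $\varphi$ and finitely many cycles $T$, each contained in a smooth component $F$ of a fibre. The difference of the heights is therefore made up of integrals $\int_{W'}\varphi$ and of intersection numbers on $F$ of $T$ with the effective cycle $\overline{W'}\cdot F$. Both are $O(\deg W')$.

It remains to compare degrees. Let $H$ and $H'$ be ample on $X$ and $X'$. For large $m$ the class $mf^*H-H'$ is represented by an effective divisor. If no component of $W'$ lies in this divisor, then $H'^e\cdot W'\le (mf^*H)^e\cdot W'$, because $H'$ and $f^*H$ are nef. Hence $\deg W'=O(\deg W)$.

(ii) We may assume that $Y$ is integral and that the $M_j$ are line bundles, and we replace $Y$ by a resolution. Passing from canonical metrics to model metrics changes the height by $O(\deg W)$. So let the $M_j$ extend to Hermitian line bundles on a model of $Y\times X$ which maps to a model of $X$.

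After flattening and altering the base, we obtain a flat projective map $\pi:\mathcal Y\to\mathcal X'$ with $\mathcal X'$ regular and with generic fibre $Y\times X'\to X'$. The class

$$\hat c=\pi_*\big(\hat c_1(M_0)\cdots\hat c_1(M_{d+e})\cap[\mathcal Y]\big)$$

lifts $f^*c$. By the projection formula [GS1, §2], $h_{\hat c}(W')$ is the height of $Y\times W'$. Now use (i). ∎

**Lemma 2.3.** *Let $\phi$ be a negligible linear function on $e$-cycles of $X$ which is invariant under torsion translations. If $\phi([n]_*W)=n^w\phi(W)$ for all $W$ and $n$, with $w>2e$, then $\phi=0$.*

*Proof.* Torsion points are Zariski dense, so any subvariety has a torsion translate not contained in the exceptional subset. Hence $n^w|\phi(W)|=O(\deg [n]_*W)=O(n^{2e})$. ∎

## 3. The Néron–Tate class

**Definition and Lemma 3.1.** *For an $e$-cycle $W$ on $X$, there is a unique $S$-invariant linear form $\eta_W$ on $H^{2e+2}(X)$ such that*
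$$\eta_W(M_0\cdots M_e)=\hat h(M_0,\dots,M_e\mid W)$$
*for all symmetric divisor classes $M_j$. We call it the* Néron–Tate class *of $W$.*

*Proof.* Consider a homogeneous polynomial of degree $e+1$ in symmetric divisor classes which vanishes in cohomology. It vanishes in the Chow ring by Section 2.1. By Lemma 2.2, with $Y$ the origin, its canonical height is a negligible function of $W$. This function has weight $2e+2$ under $[n]_*$, so it vanishes by Lemma 2.3.

Thus $\eta_W$ is well defined on Lefschetz classes. Its unique invariant extension is obtained by composing with $\operatorname{pr}$. ∎

**Definition 3.2.** For $\gamma\in V_d$, let $\beta_\gamma$ be the $S$-invariant bilinear form on $H^{2d+1}(A)$ determined by

$$\beta_\gamma(u)=\langle\tilde u_*\gamma,\gamma\rangle,\qquad u\in\big(H^{2d+1}(A)\otimes H^{2d+1}(A)\big)^S .$$

Let $t$ be an $S$-endomorphism of $H^{2d+1}(A)$, let $t'$ be its transpose under Poincaré duality, and put $\gamma'=\tilde{t'}\gamma\in V_d$. We have $((t\otimes t)u)_*=t\circ u_*\circ t'$. Adjunction for the height pairing therefore gives

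$$\beta_{\gamma'}(x,y)=\beta_\gamma(tx,ty).\tag{3.1}$$

**Proposition 3.3.** *Let $Z$ be a cycle representing $\gamma+NL^{g-d}$, with $\gamma\in V_d$, and let $z=\int_Z$ on $H^{2d}(A)$. On the Künneth summand $H^{w_1}(A)\otimes\dots\otimes H^{w_k}(A)$, the form $\eta_{Z^k}$ is given as follows.*

(i) *If one $w_j$ is $2d+2$ and the others are $2d$, it is $\eta_Z$ on that factor, tensored with $z$ on the others.*

(ii) *If two $w_j$ are $2d+1$ and the others are $2d$, it is $\beta_\gamma$ on these two factors, tensored with $z$ on the others.*

(iii) *In all other cases it is zero.*

*Moreover, $\beta_\gamma$ is alternating.*

*Proof.* The form $z$ is $S$-invariant, because $Z$ is homologous to $NL^{g-d}$. So all forms in the statement are invariant, and it suffices to compare them on Lefschetz classes.

Let $u\in H^w(A)\otimes H^{w'}(X)$ be a Lefschetz class with $w+w'=2d+2e+2$. For $e$-cycles $W$ on $X$ put

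$$\phi(W)=\eta_{Z\times W}(u).$$

Then $\phi([n]_*W)=n^{w'}\phi(W)$, and $\phi-h_{\tilde u_*Z}$ is negligible by Lemma 2.2. Since $\tilde u_*\circ[n]_*=n^w\tilde u_*$, we have $\tilde u_*\gamma=0$ unless $w=2d+1$, and $\tilde u_*L^{g-d}=0$ unless $w=2d$.

If $w<2d$, then $\tilde u_*Z=0$ and $w'>2e$. Hence $\phi=0$ by Lemma 2.3.

If $w=2d$, then $\tilde u_*Z=\tilde v$ with $v=(z\otimes\mathrm{id})(u)$. The function $\phi(W)-\eta_W(v)$ is negligible and has weight $2e+2$, so it vanishes.

Since $\sum_j w_j=2kd+2$, the first case proves (iii). The second case lets us remove the factors with $w_j=2d$ one at a time. This proves (i) and reduces (ii) to $k=2$.

So let $X=A$, $e=d$ and $w=w'=2d+1$. The class $c=\tilde u_*Z=\tilde u_*\gamma$ is homologically trivial, and we compute $h_c$ with Beilinson's lift $\hat c$. Torsion translations act trivially on Chow groups with real coefficients. Evaluating on a suitable torsion translate of $[n]_*Z$ gives

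$$n^{2d+1}\eta_{Z\times Z}(u)=n^{2d+1}\langle c,\gamma\rangle+n^{2d}N\,h_{\hat c}(L^{g-d})+O(n^{2d}).$$

Letting $n\to\infty$ proves (ii).

Finally, the exchange of factors preserves $Z\times Z$ and sends $x\otimes y$ to $-y\otimes x$ for odd classes. Hence $\beta_\gamma$ is alternating. ∎

## 4. The index inequality

### 4.1. A formula for the height pairing

Let $\theta_1,\dots,\theta_d\in H^{1,0}(A)$ be linearly independent and let $\xi\in H^{1,0}(A)$. Put

$$\tau=\prod_{a=1}^d i\theta_a\bar\theta_a,\qquad x=\xi\tau\in H^{d+1,d}(A).\tag{4.1}$$

The forms $\tau$ span $H^{d,d}(A)$ [De, III.1.4], so the forms $x$ span $H^{d+1,d}(A)$. Writing a subscript $j$ for pullback from the $j$-th factor of $A^k$, set

$$\Omega_k=\tau_1\cdots\tau_k\cdot i\,(\xi_1+\dots+\xi_k)(\bar\xi_1+\dots+\bar\xi_k).$$

This form has the shape occurring in (W).

**Theorem 4.1.** *Let $A$ be any abelian variety, $\gamma\in V_d$, and $Z$ an effective cycle representing $\gamma+NL^{g-d}$ with $N>0$. For $k\ge2$,*
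$$\eta_{Z^k}(\Omega_k)=k\,z(\tau)^{k-1}\,\eta_Z(i\xi\bar\xi\tau)+k(k-1)\,z(\tau)^{k-2}\; i\beta_\gamma(x,\bar x).$$
*In particular,*
$$i\beta_\gamma(x,\bar x)=\lim_{k\to\infty}\frac{\eta_{Z^k}(\Omega_k)}{k^2\,z(\tau)^{k-2}},$$
*and this number is non-negative if $A$ satisfies* (W).

*Proof.* Expand the last factor of $\Omega_k$ and apply Proposition 3.3. The $k$ terms $i\xi_j\bar\xi_j$ give the first summand.

For $j<l$, the term $i\xi_j\bar\xi_l$ contributes $z(\tau)^{k-2}\,i\beta_\gamma(x,\bar x)$. The term $i\xi_l\bar\xi_j=-i\bar\xi_j\xi_l$ contributes the same amount, because $\beta_\gamma$ is alternating. This gives the second summand.

The limit formula follows since $z(\tau)=N\int_AL^{g-d}\tau>0$. ∎

### 4.2. From one Hodge type to all

Theorem 4.1 only concerns decomposable vectors of a single Hodge type. The Hodge group lets us pass to all vectors. Recall that it is semisimple if $A$ has no factor of type IV: its connected centre lies in the norm one torus of the centre of $\operatorname{End}(A)_{\mathbb Q}$, and that centre is a product of totally real fields.

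**Lemma 4.2.** *If $A$ has no factor of type IV, every non-zero $S$-subrepresentation of $H^{2d+1}(A)$ has a non-zero component of type $(d+1,d)$.*

*Proof.* Let $\mathfrak g$ be the complexified Lie algebra of the Hodge group, and let $M$ be an irreducible $\mathfrak g$-submodule of the complexified representation. The operator acting by $a-b$ on type $(a,b)$ belongs to $\mathfrak g$, and its eigenvalues on $M$ are odd integers.

We have $\mathfrak g=\mathfrak g^{-1,1}\oplus\mathfrak g^{0,0}\oplus\mathfrak g^{1,-1}$. By irreducibility, the eigenvalues form a progression of step $2$ without gaps. Since $\mathfrak g$ is semisimple, the operator has trace zero on $M$. So eigenvalues of both signs occur, and $1$ is among them. ∎

**Theorem 4.3.** *Suppose that $A$ has no factor of type IV and satisfies* (W). *Let $\gamma\in V_d$.*

(i) *We have $\beta_\gamma(Cy,\bar y)\ge0$ for all $y\in H^{2d+1}(A,\mathbb C)$.*

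(ii) *Put $p=g-d$ and $m=g+1-2p$. If $m\ge0$ and $L^{m+1}\gamma=0$, then $(-1)^p\langle L^m\gamma,\gamma\rangle\ge0$.*

*Proof.* (i) The polarization of $H^1(A)$ induces an $S$-invariant alternating form $\psi$ on $H=H^{2d+1}(A)$, with sign chosen so that $\psi(Cy,\bar y)>0$ for $y\ne0$. Write

$$\beta_\gamma(y,y')=\psi(by,y').$$

The endomorphism $b$ commutes with $S$, hence with $C$. Both forms are alternating, so $b$ is self-adjoint for the inner product $\psi(Cy,y')$ on $H$. Let $t$ be the projector onto the sum of the eigenspaces of $b$ with negative eigenvalue. It is a polynomial in $b$, so it commutes with $S$.

Let $x$ be as in (4.1). Apply Lemma 2.1 and Theorem 4.1 to the cycle $\gamma'$ of (3.1). Since $Cx=ix$, we obtain

$$0\le i\beta_\gamma(tx,\overline{tx})=\psi(Cb\,tx,\overline{tx}).$$

The right hand side is negative unless $tx=0$. Thus $t$ annihilates $H^{d+1,d}(A)$. Lemma 4.2 gives $tH=0$, which is the claim.

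(ii) Let $P\subset H^{2p-1}(A)$ be the kernel of $L^{m+1}$. Let $u$ be the Lefschetz correspondence acting as $L^m$ on $P$, and as zero on $LH^{2p-3}(A)$ and in all other degrees. On $H^{2p-1}(A)$, the operator $L^m-u_*$ factors $S$-equivariantly through $L^{m+1}$. Lifting this factorization to Chow groups gives $\tilde u_*\gamma=L^m\gamma$. Hence

$$\langle L^m\gamma,\gamma\rangle=\beta_\gamma(u).$$

Put $q(v,v')=\int_AL^mvv'$. By the Hodge–Riemann relations, $(-1)^{p-1}q(Cv,\bar v')$ is a positive definite Hermitian form on $P_{\mathbb C}$. Choose an orthonormal basis $(v_a)$ and put $y_a=L^mv_a$. For $v,v'\in P$,

$$\int_{A\times A}\Big(\sum_aCy_a\otimes\bar y_a\Big)(v\otimes v')=-\sum_aq(Cv_a,v)\,q(\bar v_a,v')=(-1)^pq(v,v').$$

The minus sign comes from exchanging two odd classes. The same integral vanishes if $v$ or $v'$ lies in $LH^{2p-3}(A)$. Therefore $u=(-1)^p\sum_aCy_a\otimes\bar y_a$, and (i) gives

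$$(-1)^p\langle L^m\gamma,\gamma\rangle=\sum_a\beta_\gamma(Cy_a,\bar y_a)\ge0.\qquad∎$$

## 5. Weak positivity

### 5.1. Powers of an elliptic curve

Let $A=E$ be an elliptic curve with a holomorphic form $\omega\neq0$, and let $X=E^k$. For $u,v\in\mathbb C^k$ put

$$\theta_u=\sum_ju_j\omega_j,\qquad a(u,v)=\frac i2\sum_{j,l}u_jv_l(\omega_j\bar\omega_l+\omega_l\bar\omega_j).$$

The form $a$ is symmetric and bilinear, with values in complexified divisor classes. For real $u$, the class $a(u,u)=i\theta_u\bar\theta_u$ is nef and has square zero. For complex $u$, the class

$$a(u,\bar u)=a(\operatorname{Re}u,\operatorname{Re}u)+a(\operatorname{Im}u,\operatorname{Im}u)\tag{5.1}$$

is therefore nef and has cube zero.

**Lemma 5.1.** *If $E$ has no complex multiplication, then for $u_1,\dots,u_m\in\mathbb C^k$,*
$$\operatorname{pr}\Big(\prod_{j=1}^m i\theta_{u_j}\overline{\theta_{u_j}}\Big)=\frac{2^m}{(m+1)!}\det\big(a(u_j,\bar u_l)\big)_{j,l}.$$

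*Proof.* We may assume $m\le k$, since otherwise both sides vanish. Here $S=\mathrm{SL}_2$ and $H^1(X,\mathbb C)=\mathbb C^k\otimes\mathbb C^2$. By the dual Cauchy formula, $H^{2m}(X,\mathbb C)^S$ is the irreducible $\mathrm{GL}_k$-module of shape $(2^m)$.

Treat the $\bar u_l$ as independent variables. Both sides then define equivariant maps from $\Lambda^m\mathbb C^k\otimes\Lambda^m\mathbb C^k$ to this module. By Pieri's rule, such maps form a one-dimensional space.

To compare them, take the $u_j$ real and independent, and write $a_{jl}=a(u_j,u_l)$. The left hand side is $\prod_ja_{jj}\ne0$. Polarizing $a(u,u)^2=0$ gives $2a_{jl}a_{ln}=-a_{ll}a_{jn}$. So a permutation with $c$ cycles contributes $2^{c-m}\prod_ja_{jj}$ to the determinant. The sum of $2^c$ over the symmetric group is $(m+1)!$. ∎

**Theorem 5.2.** *Let $W$ be an effective $e$-cycle on $E^k$. The inequality in* (W) *holds if $e\le2$. If $E$ has complex multiplication, it holds for all $e$.*

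*Proof.* In the presence of complex multiplication, every real $(1,1)$-class is a divisor class. Each $i\theta\bar\theta$ is then nef, and the claim is the non-negativity of canonical heights.

Suppose that $E$ has no complex multiplication. We may assume that $W$ is integral. Put $m=e+1$ and $a_{jl}=a(u_j,\bar u_l)$, so that $a_{lj}=\overline{a_{jl}}$. By Lemma 5.1 we must show

$$\eta_W(\det(a_{jl}))\ge0 .$$

The determinant is unchanged when $\mathrm U(m)$ acts on $(u_1,\dots,u_m)$. The case $e=0$ follows from (5.1).

We use the arithmetic Hodge index theorem [YZ, Theorem 1.3] on the normalization of $W$, in the following form. If $e\geq1$, $H$ is an ample class on $X$, and $M$ is a divisor class with $\int_WMH^{e-1}=0$, then $\eta_W(M^2H^{e-1})\le0$. It extends from rational to real classes by approximating $M$ and $H$ and correcting $M$ by a small multiple of $H$. Applying it to real and imaginary parts, we get for complex $M$

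$$\int_WMH^{e-1}=0\quad\Longrightarrow\quad\eta_W(M\bar MH^{e-1})\le0.\tag{5.2}$$

*The case $e=1$.* After a unitary change we may assume that the Hermitian matrix $(\int_Wa_{jl})$ is diagonal. Then $\eta_W(a_{12}a_{21})\le0$ by (5.2), while $\eta_W(a_{11}a_{22})\ge0$ by (5.1).

*The case $e=2$.* We have $(\sum_{j,l} t_j\bar t_la_{jl})^3=0$ for all $t\in\mathbb C^3$. Taking the coefficient of $t_1t_2t_3\bar t_1\bar t_2\bar t_3$ shows that the permanent of $(a_{jl})$ vanishes. Subtracting it from the determinant yields

$$\det(a_{jl})=-2\,(a_{12}a_{21}a_{33}+a_{13}a_{31}a_{22}+a_{23}a_{32}a_{11}).\tag{5.3}$$

We look for a basis in which (5.2) applies to all three terms at once. Fix an ample class $H$ and $\varepsilon>0$. For $j<l$, with $n$ the remaining index, consider

$$s_{jl}=\int_Wa_{jl}\,(a_{nn}+\varepsilon H)$$

as a function on $\mathrm U(3)$, through its action on $(u_1,u_2,u_3)$. Under the diagonal torus $T$, the function $s_{jl}$ transforms by the character $t_j/t_l$.

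Thus $(s_{12},s_{13},s_{23})$ is a section of the sum of the three line bundles on the flag manifold of $\mathrm U(3)$ attached to the positive roots. As a real bundle this is the tangent bundle. Its Euler number is $\pm6$, so the section has a zero.

In the corresponding basis, (5.2) applies with the ample classes $a_{nn}+\varepsilon H$. Together with (5.3) it gives

$$\eta_W(\det(a_{jl}))\ \ge\ 2\varepsilon\sum_{j<l}\eta_W(a_{jl}a_{lj}H).$$

The left hand side is constant on $\mathrm U(3)$, and the sum on the right is bounded there. Let $\varepsilon\to0$. ∎

### 5.2. The geometric analogue

We return to an arbitrary $A$. The group $S(\mathbb R)$ is in general not compact and does not preserve the complex structure. It is therefore not obvious that $\operatorname{pr}$ preserves any positivity. For the various positivity notions on abelian varieties we refer to [DELV].

**Proposition 5.3.** *Let $\Omega=\prod_{j=1}^mi\theta_j\bar\theta_j$ with $\theta_j\in H^{1,0}(X)$. The translation invariant form $\operatorname{pr}(\Omega)$ is non-negative on every complex $m$-plane $P\subset\operatorname{Lie}X$.*

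*Proof.* The antilinear map $J(y)=C\bar y$ has square $-1$ on $H^1(X,\mathbb C)$, and so defines a quaternionic structure. For $\theta$ of type $(1,0)$ we have $i\theta\bar\theta=J\theta\wedge\theta$.

Let $U\subset S(\mathbb C)$ be the subgroup commuting with $J$. It is the intersection of the self-adjoint group $S(\mathbb C)$ with the unitary group of the Hodge metric. So it is maximal compact, hence Zariski dense, and

$$\operatorname{pr}(\Omega)=\int_Us\Omega\,ds .$$

The restriction map $\rho:H^1(X,\mathbb C)\to\operatorname{Hom}_{\mathbb R}(P,\mathbb C)$ commutes with $J$, because $P$ is a complex subspace. For $s\in U$ we therefore have

$$(s\Omega)|_P=\prod_jJ\phi_j\wedge\phi_j,\qquad\phi_j=\rho(s\theta_j).$$

This top degree form is fixed by $J$, hence real. It is non-zero exactly when the $\phi_j$ form a quaternionic basis. The set of such bases is connected, and the form is positive on a basis of $(1,0)$-forms. So the integrand is non-negative on $P$. ∎

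**Remark 5.4.** For an abelian scheme over a complex curve, canonical heights are integrals of products of Betti forms [GV]. At each point, these forms are pulled back from translation invariant forms along a complex linear projection onto the vertical tangent space. Proposition 5.3 thus makes the integrand in the function field analogue of (W) non-negative. Over a number field we have no substitute for this integral beyond the range of Theorem 5.2.
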